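\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref,times}

\title{Lower bounds for measurable chromatic numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\defi}[1]{\textit{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\chim}{\chi_{\textup{m}}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Bachoc, Nebe, Oliveira, and Vallentin bounded the measurable chromatic
number of distance graphs on the sphere in terms of a minimum of Jacobi
polynomials taken over all degrees. Their main theorem identifies the
limit of this minimum, as the distance tends to zero, with a value of a
Bessel function. It implies a bound for the Euclidean space.

We prove this theorem by one energy estimate, which compares the
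differential equations of Jacobi and Bessel uniformly in the degree. The
proof needs no asymptotic formula and no information on the zeros of
Jacobi polynomials, and it gives an explicit rate of convergence. We
include complete proofs of the bounds for the sphere and for the
Euclidean space.
\end{abstract}

\maketitle

\section{Introduction}

Join two points of $\R^n$ by an edge when their distance is~$1$. The
chromatic number of this graph is called the \defi{chromatic number of
the Euclidean space}. Frankl and Wilson~\cite{FW} showed that it is
exponentially large in~$n$. If all color classes are required to be
Lebesgue measurable, one obtains the \defi{measurable chromatic number}
$\chim(\R^n)$, first studied by Falconer~\cite{Fal}.

There is a similar problem on the unit sphere $S^{n-1}$. For $n\geq 2$
and $-1<t<1$, let $G(n,t)$ be the graph on $S^{n-1}$ whose edges are the
pairs with inner product~$t$. Put $\al=(n-3)/2$, let $P_k$ be the Jacobi
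polynomial of degree $k$ and parameters $(\al,\al)$, scaled so that
$P_k(1)=1$, and let
\begin{equation*}
m(t)=\inf\{P_k(t): k=0,1,\ldots\}.
\end{equation*}
Bachoc, Nebe, Oliveira, and Vallentin~\cite{BNOV} extended the theta
function of Lov\'asz~\cite{Lov} to $G(n,t)$ and showed that
$\chim(G(n,t))\geq 1-1/m(t)$. Their main theorem
\cite[Theorem~8.1]{BNOV} states that
\begin{equation}
\label{eq:main}
\lim_{t\to 1} m(t)=L,\qquad\text{where}\quad
L=2^\al\,\Gamma(\al+1)\frac{J_\al(j)}{j^\al}
\end{equation}
and $j=j_{\al+1}$ is the first positive zero of the Bessel function
$J_{\al+1}$. From it they deduce \cite[Corollary~8.2]{BNOV} that
\begin{equation}
\label{eq:euclid}
\chim(\R^n)\geq 1+1/|L|.
\end{equation}
Bounds much stronger than \eqref{eq:euclid} are now available. Bachoc,
Passuello, and Thiery~\cite{BPT} obtained $(1.268+o(1))^n$, and a recent
preprint of Davies~\cite{Dav} gives $(2+o(1))^n$, even without
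measurability.

The difficult step in \cite{BNOV} is \eqref{eq:main}. Its proof first
finds the minimizing degree for a special sequence of values of~$t$. This
takes seven identities for Jacobi polynomials, the interlacing of their
zeros, and a theorem comparing the extrema of polynomials of different
degrees. The Mehler--Heine formula and the asymptotics of the largest
zero then give the limit along this sequence, and a further argument
treats the remaining values of~$t$. Oliveira and Vallentin~\cite{OV2}
took a similar route for other Jacobi parameters. Castillo and
Sadigova~\cite{CS} recently determined the minimizing degree in general.

\smallskip

In this paper we prove \eqref{eq:main} without locating the minimizing
degree. We show that $P_k(\cos\theta)$ is within $O(\theta^2)$ of a
rescaled Bessel function, with a constant that does not depend on~$k$. So
we may simply minimize the Bessel function. The estimate follows from
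subtracting the two differential equations and completing a square.

The energy function we use is Sonin's (see \cite[\S7.31]{Szeg}). It
appears in \cite{BNOV}, where it orders the extrema of a single
polynomial. Our contribution is to apply it to the difference between the
polynomial and the Bessel function, a standard device in the stability
theory of differential equations. The result is a crude relative of the
classical formulas of Hilb type \cite[Theorem~8.21.12]{Szeg}, which are
harder to prove and which we do not use. The plan of approximating all
eigenvalues at once and minimizing afterwards was used by DeCorte and
Golubev~\cite{DG} for large distances in the hyperbolic plane, starting
from an integral representation.

We also prove the bounds for $G(n,t)$ and $\R^n$. Here we shorten known
arguments and claim no new idea. Both are instances of Hoffman's
eigenvalue method~\cite{Hof}, carried over to these graphs by
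Steinhardt~\cite{Ste} and by Bachoc, DeCorte, Oliveira, and
Vallentin~\cite{BDOV}. In particular, it has been known since the work of
Oliveira and Vallentin~\cite{OV} that Fourier analysis gives
\eqref{eq:euclid} directly, even for $\R^{n-1}$. That approach does not
prove \eqref{eq:main}.

Section~\ref{sec:background} lists the classical facts we need, and
Section~\ref{sec:theta} computes the theta function of $G(n,t)$.
Section~\ref{sec:limit}, which can be read without
Section~\ref{sec:theta}, contains the whole proof of \eqref{eq:main}. We
treat the Euclidean space in Section~\ref{sec:euclid} and other Jacobi
parameters in Section~\ref{sec:other}.

\section{Spherical harmonics and Bessel functions}
\label{sec:background}

Throughout, $n\geq2$ is fixed, and
\begin{equation*}
d=2\al+1=n-2,\qquad \nu_k=\sqrt{k(k+d)}.
\end{equation*}
In the variable $\theta$, Jacobi's differential equation
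\cite[(6.3.9)]{AAR} says that $y(\theta)=P_k(\cos\theta)$ satisfies
\begin{equation}
\label{eq:jacobi}
y''+d\cot\theta\; y'+\nu_k^2\,y=0,\qquad y(0)=1,\quad y'(0)=0.
\end{equation}

The function $\Omega(r)=\Gamma(\al+1)(2/r)^\al J_\al(r)$ extends to an
even entire function, and $L=\Omega(j)$. Bessel's differential equation
and the differentiation formula for $J_\al$ (see \cite[Chapter~4]{AAR})
read
\begin{gather}
\label{eq:bessel}
\Omega''+\frac{d}{r}\,\Omega'+\Omega=0,\qquad
\Omega(0)=1,\quad\Omega'(0)=0,\\
\label{eq:derivative}
\Omega'(r)=-\Gamma(\al+1)(2/r)^\al J_{\al+1}(r).
\end{gather}
If $\sigma$ is the uniform probability measure on the unit sphere of
$\R^{n-1}$, then Poisson's integral \cite[\S3.3]{Wat} states that
\begin{equation}
\label{eq:poisson}
\int e^{i\xi\cdot u}\,d\sigma(u)=\Omega(\|\xi\|)
\qquad\text{for all $\xi\in\R^{n-1}$.}
\end{equation}

The remaining facts are needed only in Section~\ref{sec:theta}. Let $\mu$
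be the uniform probability measure on $S^{n-1}$, and let $(f,g)$ be the
inner product of the real space $L^2(\mu)$. A continuous symmetric kernel
$K$ on $S^{n-1}$ is \defi{positive} if all finite matrices
$(K(x_a,x_b))_{a,b}$ are positive semidefinite. By Mercer's theorem, such
a kernel is a uniformly convergent sum $\sum_i g_i(x)g_i(y)$ with
continuous functions~$g_i$.

The space $L^2(\mu)$ is the orthogonal sum of the spaces $H_k$ of
spherical harmonics of degree~$k$, and $H_0$ consists of the constants.
By the addition formula, the kernel $P_k(x\cdot y)$ is positive, and for
$k\geq1$ its integral is zero. By the Funk--Hecke formula, the average of
$f\in H_k$ over $\{y\in S^{n-1}:x\cdot y=t\}$ is $P_k(t)f(x)$. See
\cite[Chapter~9]{AAR} and \cite[\S4]{BDOV}.

\section{The theta function of the sphere}
\label{sec:theta}

A set of vertices is \defi{stable} if it contains no edge. The
\defi{fractional measurable chromatic number} $\chim^*(G(n,t))$ is the
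infimum of $\sum_i\lambda_i$ over all finite decompositions
$1=\sum_i\lambda_i1_{C_i}$ with $\lambda_i\geq0$ and with measurable
stable sets~$C_i$. It is at most $\chim(G(n,t))$.

The \defi{theta function} $\vartheta(G(n,t))$ is the supremum of
$\iint K\,d\mu\,d\mu$ over all positive kernels $K$ such that
$\int K(x,x)\,d\mu(x)=1$ and $K(x,y)=0$ whenever $x\cdot y=t$. (The value
in \cite{BNOV} is ours multiplied by the area of the sphere.) The next
theorem is \cite[Corollary~6.1 and Theorem~6.2]{BNOV}.

\begin{theorem}
\label{thm:sphere}
For $-1<t<1$ we have $m(t)<0$ and
\begin{equation*}
\vartheta(G(n,t))=\frac{m(t)}{m(t)-1}.
\end{equation*}
No measurable stable set has larger measure than this, and
$\chim^*(G(n,t))\geq 1-1/m(t)$.
\end{theorem}

\begin{proof}
Write $m=m(t)$, and note that $m\leq P_1(t)=t<1$. Let $\rho$ be the
orthogonally invariant probability measure on the pairs $(x,y)$ with
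$x\cdot y=t$. Both of its marginals are $\mu$, so the bilinear form
$B(f,g)=\int f(x)g(y)\,d\rho$ is bounded on $L^2(\mu)$. Expand
$f=\sum_k f_k$ with $f_k\in H_k$. The Funk--Hecke formula gives
\begin{equation}
\label{eq:hoffman}
B(f,f)=\sum_{k\geq0}P_k(t)(f_k,f_k)\geq m\,(f,f)+(1-m)\,(f,1)^2.
\end{equation}

If $C$ is stable and $\mu(C)>0$, then $B(1_C,1_C)=0$, so
\eqref{eq:hoffman} gives $\mu(C)\leq m/(m-1)$. Small caps are stable,
whence $m<0$. Integrating $1=\sum_i\lambda_i1_{C_i}$ now gives the bound
for $\chim^*$.

If $K(x,y)=\sum_i g_i(x)g_i(y)$ is feasible for $\vartheta$, then summing
\eqref{eq:hoffman} over the $g_i$ gives
$0\geq m+(1-m)\iint K\,d\mu\,d\mu$. Hence $\vartheta\leq m/(m-1)$.
Conversely, whenever $P_k(t)<0$, the kernel
$(P_k(x\cdot y)-P_k(t))/(1-P_k(t))$ is feasible and has value
$P_k(t)/(P_k(t)-1)$. Take the supremum over~$k$.
\end{proof}

For $n\geq3$ we have $P_k(t)\to0$ as $k\to\infty$
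\cite[Theorem~8.21.8]{Szeg}, so the infimum $m(t)$ is a minimum, as it is
written in \cite{BNOV}. We will not need this.

\begin{remark}
By \cite[Theorem~4.1]{BNOV}, the theta function bounds the measure of
stable sets in every compact metric space with a finite regular Borel
measure $\mu$ and a closed set of forbidden positive distances. For
completeness, here is that argument in short form. By regularity it is
enough to consider a compact stable set $C$ with $\mu(C)>0$. By
compactness, the support of
$f=\max\{0,1-\operatorname{dist}(\cdot,C)/\varepsilon\}$ is stable for
small $\varepsilon>0$. So the kernel $f(x)f(y)/(f,f)$ is feasible. Since
$1_C\leq f\leq1$, its value is $(f,1)^2/(f,f)\geq(f,1)\geq\mu(C)$.
\end{remark}

\section{The minimum in the limit}
\label{sec:limit}

For a function $w$ and a number $\nu>0$, define the \defi{energy}
$E_w=w^2+(w'/\nu)^2$. Then
\begin{equation}
\label{eq:energy}
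E_w'=\frac{2w'}{\nu^2}\,(w''+\nu^2w).
\end{equation}
In particular, $E_w$ is nonincreasing if $w''+pw'+\nu^2w=0$ for some
function $p\geq0$. We first use this to recall the classical proof that
$L$ is the minimum of~$\Omega$.

\begin{lemma}
\label{lem:min}
We have $\min_{r\geq0}\Omega(r)=\Omega(j)=L<0$.
\end{lemma}

\begin{proof}
By \eqref{eq:derivative}, $\Omega'<0$ on $(0,j)$ and $\Omega'(j)=0$.
Hence $\Omega''(j)\geq0$, and \eqref{eq:bessel} gives
$\Omega(j)=-\Omega''(j)\leq0$. The inequality is strict, because a nonzero
solution of the differential equation cannot vanish at $j$ together with
its derivative. For $r\geq j$, the energy with $\nu=1$ gives
$\Omega(r)^2\leq E_\Omega(r)\leq E_\Omega(j)=\Omega(j)^2$.
\end{proof}

The next lemma is the key step. Its right-hand side does not depend on
the degree.

\begin{lemma}
\label{lem:compare}
For all $k\geq0$ and $0<\theta\leq\pi/2$,
\begin{equation*}
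|P_k(\cos\theta)-\Omega(\nu_k\theta)|\leq\sqrt{d/32}\;\theta^2.
\end{equation*}
\end{lemma}

\begin{proof}
For $k=0$ the difference is zero. For $k\geq1$ put $\nu=\nu_k$,
$y(\theta)=P_k(\cos\theta)$, and $w(\theta)=y(\theta)-\Omega(\nu\theta)$.
By \eqref{eq:jacobi}, $E_y$ is nonincreasing on $[0,\pi/2]$ and
$E_y(0)=1$, so $|y'|\leq\nu$ there. Subtracting \eqref{eq:bessel},
rescaled by $r=\nu\theta$, from \eqref{eq:jacobi} gives
\begin{equation*}
w''+\nu^2w=-\frac{d}{\theta}\,w'
+d\Big(\frac1\theta-\cot\theta\Big)y'.
\end{equation*}
Since $1\geq\theta\cot\theta\geq\cos\theta\geq1-\theta^2/2$, the factor
in parentheses lies between $0$ and $\theta/2$. With $a=|w'|/\nu$,
identity \eqref{eq:energy} therefore yields
\begin{equation*}
E_w'\leq-\frac{2d}{\theta}\,a^2+d\,\theta a
=\frac{d\,\theta^3}{8}-\frac{2d}{\theta}\Big(a-\frac{\theta^2}{4}\Big)^2
\leq\frac{d\,\theta^3}{8}.
\end{equation*}
As $E_w(0)=0$, integration gives $w^2\leq E_w\leq d\,\theta^4/32$.
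\end{proof}

\begin{theorem}
\label{thm:limit}
We have
\begin{equation*}
\lim_{t\to1}m(t)=L=2^\al\,\Gamma(\al+1)
\frac{J_\al(j_{\al+1})}{(j_{\al+1})^\al}.
\end{equation*}
More precisely, $|m(\cos\theta)-L|\leq\frac14\sqrt{n}\,\theta^2$ for
$0<\theta\leq\pi/2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compare}, $m(\cos\theta)$ differs from
$\inf_k\Omega(\nu_k\theta)$ by at most $\sqrt{d/32}\,\theta^2$. By
Lemma~\ref{lem:min}, this infimum is at least $L$. The sequence $\nu_k$
starts at $0$ and is increasing, unbounded, and concave, so its gaps are
at most $\nu_1=\sqrt{n-1}$. Hence some $k$ satisfies
$|\nu_k\theta-j|\leq\frac12\sqrt{n-1}\,\theta$. Since $\Omega$ is
continuous and $\Omega(j)=L$, the limit follows.

For the rate, \eqref{eq:poisson} gives
$|\Omega''|\leq\int u_1^2\,d\sigma(u)=1/(n-1)$. As $\Omega'(j)=0$,
Taylor's formula shows that $\Omega(\nu_k\theta)\leq L+\theta^2/8$ for
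this~$k$. Finally,
$(1/8+\sqrt{d/32})^2\leq 2(1/64+d/32)\leq n/16$.
\end{proof}

\section{Lower bounds for the Euclidean space}
\label{sec:euclid}

Inequality \eqref{eq:euclid} follows from Theorems~\ref{thm:sphere}
and~\ref{thm:limit} as in \cite{BNOV}. A measurable coloring of $\R^n$,
restricted to a sphere of radius $R>1/2$, colors $G(n,1-1/(2R^2))$. By
Fubini's theorem the restriction is measurable for almost every center,
and we let $R\to\infty$.

If only the Euclidean bound is wanted, Lemma~\ref{lem:min} is enough. The
following proof also gives the gain of one dimension found in~\cite{OV}.
It is Hoffman's bound, proved with roots of unity as by Wocjan and
Elphick~\cite{WE}. It avoids the periodic approximation and linear
programming of \cite{OV} and the operator theory of~\cite{BDOV}.

\begin{theorem}
\label{thm:euclid}
For every $N\geq n-1$, and in particular for $N=n$,
\begin{equation*}
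\chim(\R^N)\geq 1+\frac1{|L|}
=1+\frac{(j_{\al+1})^\al}{2^\al\,\Gamma(\al+1)\,|J_\al(j_{\al+1})|}.
\end{equation*}
\end{theorem}

\begin{proof}
Regard $\sigma$ as a measure on $\R^{n-1}\subseteq\R^N$, and let $\xi'$
be the projection of $\xi\in\R^N$ to $\R^{n-1}$. For a complex function
$f\in L^2(\R^N)$, Plancherel's theorem, \eqref{eq:poisson}, and
Lemma~\ref{lem:min} give
\begin{equation*}
Q(f):=\iint f(x+u)\overline{f(x)}\,dx\,d\sigma(u)
=\int\Omega(\|\xi'\|)\,|\widehat f(\xi)|^2\,d\xi\geq L\,\|f\|^2.
\end{equation*}
Let $c\colon\R^N\to\{1,\ldots,q\}$ be a proper measurable coloring, and
let $B_R$ be the ball of radius $R>1$ about the origin. Put
$f_s(x)=e^{2\pi i s c(x)/q}\,1_{B_R}(x)$ for $s=0,\ldots,q-1$. If
$\|u\|=1$, then $c(x+u)\neq c(x)$, so
$\sum_s f_s(x+u)\overline{f_s(x)}=0$. Since $Q(f_0)\geq\vol B_{R-1}$, we
get
\begin{equation*}
0=\sum_{s=0}^{q-1}Q(f_s)\geq\vol B_{R-1}+(q-1)L\vol B_R.
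\end{equation*}
Dividing by $\vol B_R$ and letting $R\to\infty$ gives $(q-1)|L|\geq1$.
\end{proof}

For $N=n$ this is the formula tabulated in \cite{BNOV} for
$n=10,\ldots,24$. Exponential growth follows as it does there. For
$\al\geq0$ one has $|J_\al|\leq1$ and $j_{\al+1}>\al$
\cite[\S13.42, \S15.3]{Wat}, so Stirling's formula gives
\begin{equation*}
\frac1{|L|}\geq\frac{(\al/2)^\al}{\Gamma(\al+1)}
=\big(\sqrt{e/2}+o(1)\big)^n=(1.165\ldots+o(1))^n.
\end{equation*}

\section{Other spaces}
\label{sec:other}

The zonal polynomials of the projective spaces are Jacobi polynomials
with unequal parameters, and Section~\ref{sec:limit} applies to them too.
Fix real numbers $\al>-1/2$ and $\beta\geq-1/2$, and put $d=2\al+1$ and
$\nu_k^2=k(k+\al+\beta+1)$. The normalized polynomial
$P_k^{(\al,\beta)}(\cos\theta)$ satisfies \eqref{eq:jacobi} with
$d\cot\theta$ replaced by
\begin{equation*}
p(\theta)=\frac{\al-\beta+(\al+\beta+1)\cos\theta}{\sin\theta}.
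\end{equation*}
On some interval $(0,\theta_0]$ we have $p\geq0$ and
$|p-d/\theta|\leq b\theta$, where $\theta_0$ and $b$ do not depend
on~$k$. The computation in Lemma~\ref{lem:compare} becomes
$E_w'\leq-2da^2/\theta+2b\theta a\leq b^2\theta^3/(2d)$.
Lemma~\ref{lem:min} is unchanged, and the gaps of $\nu_k$ are still at
most~$\nu_1$. Hence
\begin{equation*}
\inf_{k\geq0}P_k^{(\al,\beta)}(\cos\theta)
=2^\al\,\Gamma(\al+1)\frac{J_\al(j_{\al+1})}{(j_{\al+1})^\al}+O(\theta^2)
\qquad\text{as $\theta\to0$.}
\end{equation*}

\end{document}
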